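\documentclass{amsart}
\usepackage[top=1in,bottom=1in,left=1in,right=1in,includehead,includefoot]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calX}{\mathcal X}
\newcommand{\ind}[1]{\mathbf 1_{\left\{#1\right\}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\pp}[1]{\left(#1\right)}
\newcommand{\wt}{\widetilde}
\newcommand{\fddto}{\xrightarrow{\textit{f.d.d.}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for an aggregated model]{Short proofs of the limit theorems for an aggregated model for Karlin stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

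\begin{document}
\begin{abstract}
Shen, Wang and Zhang introduced an aggregated model whose partial sums converge
to Karlin stable processes, and whose extremes converge to a Poisson cluster
process with Sibuya cluster sizes. Short and self-contained proofs of both
theorems are given, under the original assumptions. One application of dominated
convergence yields the limits of both the characteristic functions and the
Laplace functionals. The effect of aggregation on the extremes is then
controlled by one truncation and one exponential bound, for all tail indices at
once.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Karlin stable processes}
Karlin stable processes were found as scaling limits of randomized versions of
Karlin's infinite urn scheme \citep{karlin67,durieu16,durieu20}. They are
self-similar, have stationary increments, and include the fractional Brownian
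motions with Hurst index below $1/2$. \citet{shen21} showed that they also arise
from aggregating independent correlated random walks, and described the extremes
of the aggregated model. The purpose of this note is to simplify the proofs of
these two results.

We begin with the two limit objects. Let $\beta\in(0,1)$ and
$c_\beta:=\beta/\Gamma(1-\beta)$. For $\alpha\in(0,2]$, the Karlin stable
process $\zeta_{\alpha,\beta}$ is defined by
\begin{equation}\label{eq:zeta}
\esp\exp\pp{i\sum_{k=1}^d\theta_k\zeta_{\alpha,\beta}(t_k)}
=\exp\pp{-\frac{c_\beta}{\mathsf C_\alpha}\int_0^\infty
\esp\bigg|\sum_{k=1}^d\theta_k\ind{N(t_ks)\text{ odd}}\bigg|^\alpha s^{-\beta-1}\,ds},
\end{equation}
for $d\in\N$, $\theta_k\in\R$ and $t_k\ge0$. Here $N$ is a Poisson process of
unit rate, $\mathsf C_2:=2$, and
$\mathsf C_\alpha:=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$ for $\alpha<2$.

For any $\alpha>0$, the limit of the extremes is the point process
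\begin{equation}\label{eq:xi}
\xi:=\sum_{\ell=1}^\infty\sum_{j=1}^{Q_{\beta,\ell}}
\delta_{(\varepsilon_\ell\Gamma_\ell^{-1/\alpha},\,U_{\ell,j})}
\quad\text{on}\quad E:=(\overline\R\setminus\{0\})\times[0,1].
\end{equation}
The $\Gamma_\ell$ are the arrival times of a unit-rate Poisson process. The
$\varepsilon_\ell$ are symmetric signs, the $U_{\ell,j}$ are uniform on $(0,1)$,
and the $Q_{\beta,\ell}$ follow the Sibuya law \citep{sibuya79}, given by
$\esp z^{Q_\beta}=1-(1-z)^\beta$ for $z\in[0,1]$. These marks are independent of
each other and of the arrival times. Clusters of this form describe the extremes
of the heavy-tailed Karlin model \citep{durieu18}.

\subsection{The aggregated model}
The following model is that of \citep{shen21}, and it generalizes a construction
of \citet{enriquez04}. Let $q$ have density
\begin{equation}\label{eq:q}
p(x)=x^{-\rho}L(1/x),\quad x\in(0,1),
\end{equation}
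where $\rho<1$ and $L$ is slowly varying at infinity. Given $q$, let
$\eta_1,\eta_2,\dots$ be independent Bernoulli variables with mean $q$, and put
$\tau_j:=\eta_1+\cdots+\eta_j$. Let $\calX$ be symmetric, not identically zero,
and independent of $(q,\{\eta_j\}_{j\in\N})$. For a fixed $\alpha'>0$, consider
the walk
\begin{equation}\label{eq:S}
S_n:=\sum_{j=1}^n\frac{\calX}{q^{1/\alpha'}}(-1)^{\tau_j}\eta_j
=-\frac{\calX}{q^{1/\alpha'}}\ind{\tau_n\text{ odd}}.
\end{equation}
Take independent copies $(\calX_i,q_i,\{\eta_{i,j}\}_{j\in\N})$, $i\in\N$, with
walks $S^{(i)}$. For positive integers $m_n$, the aggregated partial-sum process
is
\[
\widehat S_n(t):=\sum_{i=1}^{m_n}S^{(i)}_{\floor{nt}},\quad t\in[0,1].
\]

The heavy-tail assumption on $\calX$ is that, for some $\alpha,C_\calX>0$,
\begin{equation}\label{eq:tail}
\proba(|\calX|>x)\sim C_\calX x^{-\alpha}\quad\text{as }x\to\infty.
\end{equation}
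With $\alpha$ and $C_\calX$ as specified in each theorem below, we assume
throughout that \eqref{eq:q} holds and that
\begin{equation}\label{eq:standing}
\gamma:=\frac\alpha{\alpha'},\qquad \beta:=\gamma+\rho-1\in(0,1),\qquad
\lim_{n\to\infty}\frac{m_nL(n)}{n^{1-\rho}}=\infty.
\end{equation}
The normalization is
\begin{equation}\label{eq:a}
a_n:=\pp{C_\calX c_\beta^{-1}n^\beta m_nL(n)}^{1/\alpha}.
\end{equation}

\subsection{Main results}
The next two statements are Theorems 1.1 and 1.2 of \citep{shen21}. The first
concerns partial sums.

\begin{Thm}\label{thm:1}
Suppose that either
\begin{enumerate}[(i)]
\item $\esp\calX^2<\infty$, with $\alpha:=2$ and $C_\calX:=\esp\calX^2$, or
\item $\calX$ satisfies \eqref{eq:tail} for some $\alpha\in(0,2)$.
\end{enumerate}
Then, under \eqref{eq:q} and \eqref{eq:standing},
\[
\big\{\widehat S_n(t)/a_n\big\}_{t\in[0,1]}\fddto\{\zeta_{\alpha,\beta}(t)\}_{t\in[0,1]}.
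\]
\end{Thm}

The second concerns the column sums of the $m_n\times n$ array
\[
W_{i,j}:=\frac{\calX_i\,\eta_{i,j}}{a_nq_i^{1/\alpha'}},
\quad 1\le i\le m_n,\ 1\le j\le n,
\]
whose dependence on $n$ is left out of the notation. Its rows are independent
and identically distributed. We write $\mathfrak M_p(E)$ for the Radon point
measures on $E$ with the vague topology, and discard points whose first
coordinate is zero.

\begin{Thm}\label{thm:2}
Suppose that \eqref{eq:q}, \eqref{eq:tail} and \eqref{eq:standing} hold, with
$\alpha>0$ arbitrary. If $\alpha\ge2$, suppose also that $m_n=O(n^\kappa)$ for
some $\kappa>0$ with $\kappa(\alpha-2)<2\beta$. Then, with
$Y_j:=\sum_{i=1}^{m_n}W_{i,j}$,
\[
\xi_n:=\sum_{j=1}^n\delta_{(Y_j,\,j/n)}\Rightarrow\xi
\quad\text{in }\mathfrak M_p(E).
\]
\end{Thm}

Two remarks place the proofs in relation to earlier work.

\begin{Rem}\label{rem:compare}
The only earlier proofs we know are those of \citep{shen21}. Three observations
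remove most of the estimates needed there.
\begin{enumerate}[(a)]
\item The bound $\proba(|\calX|>x)\le Cx^{-\alpha}$ holds for \emph{all} $x>0$,
and so does its analogue for the characteristic function. Hence the integral
over $q$ can be handled by dominated convergence, once for both theorems
(Lemma~\ref{lem:scaling}). This replaces the conditional limit theorem
\citep[Proposition 4.2]{shen21}, whose proof treats four ranges of $q$
separately.
\item The entries smaller than $\epsilon$ need only contribute $O(\epsilon)$ to
each column, because the number of columns that matter is determined by the test
function and not by $\epsilon$. One Chernoff bound gives this
(Lemma~\ref{lem:small}). The second truncation level of \citep{shen21}, the two
counting estimates for intermediate entries, and the three-case variance
computation \citep[Lemmas 4.4 and 4.5]{shen21} are then unnecessary.
\item No estimate is needed to show that two large entries rarely share a
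column. Having two large points at the same time is a closed condition on a
point measure, and $\xi$ almost surely fails it.
\end{enumerate}
\end{Rem}

\begin{Rem}\label{rem:credit}
From \citep{shen21} we keep the computation of transforms one row at a time, the
comparison of $\xi_n$ with the point process of all entries, and the use of an
exponential inequality with a union bound. The interpretation of
$q^{-1/\alpha'}$ as a change of measure is in Remark 1.5 there. Approximating a
row or column sum by its largest entry is a familiar device for heavy-tailed
random matrices; see \citet{auffinger09}. The exponential-moment bound in
Lemma~\ref{lem:small} is that of \citet{bennett62}, applied to truncated
variables as in \citet{fuk71}. The generating functional of a Sibuya cluster
appears in \citet{davydov11}. No result of these papers is assumed below.
\end{Rem}

Section~\ref{sec:rep} computes the Laplace functional of $\xi$ and proves the
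lemma common to both theorems. Theorem~\ref{thm:1} is proved in
Section~\ref{sec:CLT}, and Theorem~\ref{thm:2} in Section~\ref{sec:PP}. The
letter $C$ stands for finite constants that depend on neither $n$ nor the
variables $s,u,x$.

\section{A representation and a scaling lemma}\label{sec:rep}
By a \emph{test function} we mean a continuous $f\colon E\to[0,\infty)$ with
compact support, extended by $f(0,u):=0$. Such a function vanishes when $|x|$ is
small, and it is uniformly continuous on $\R\times[0,1]$. Point processes
converge in distribution in $\mathfrak M_p(E)$ if and only if their Laplace
functionals converge at every test function
\citep[Proposition 3.19]{resnick87}. Put
\[
g_f(x):=\int_0^1\pp{1-e^{-f(x,u)}}du,\qquad
\nu_\alpha(dx):=\frac\alpha2|x|^{-\alpha-1}dx.
\]
The heights $\varepsilon_\ell\Gamma_\ell^{-1/\alpha}$ in \eqref{eq:xi} form a
Poisson process with intensity $\nu_\alpha$. A cluster at height $x$ has Laplace
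functional $\esp(1-g_f(x))^{Q_\beta}=1-g_f(x)^\beta$. Since
$z^\beta=c_\beta\int_0^\infty(1-e^{-sz})s^{-\beta-1}ds$ for $z\ge0$, we obtain
\begin{equation}\label{eq:Laplace}
\esp e^{-\xi(f)}=\exp\pp{-\int g_f^\beta\,d\nu_\alpha}
=\exp\pp{-c_\beta\int_0^\infty\bigg[\int\pp{1-e^{-sg_f}}d\nu_\alpha\bigg]s^{-\beta-1}\,ds}.
\end{equation}

The right-hand sides of \eqref{eq:zeta} and \eqref{eq:Laplace} have the same
form, and the next lemma produces both. For $0<s<n$, let $\proba_{s/n}$ and
$\esp_{s/n}$ refer to the law of $(\calX,q,\{\eta_j\}_{j\in\N})$ given $q=s/n$,
and set $b_n(s):=a_n(s/n)^{1/\alpha'}$. Then
\begin{equation}\label{eq:basic}
\proba_{s/n}(\tau_n\ge1)\le s\wedge1,\qquad\text{and}\qquad
b_n(s)\to\infty\ \text{ for each }s>0.
\end{equation}
The limit follows from \eqref{eq:standing}, because
$b_n(s)^\alpha=C_\calX c_\beta^{-1}s^\gamma m_nL(n)n^{\rho-1}$.

\begin{Lem}\label{lem:scaling}
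For each $n$, let $D_n$ be a bounded non-negative measurable function of
$(\calX,q,\{\eta_j\}_{j\in\N})$, and put
\[
h_n(s):=C_\calX^{-1}\,b_n(s)^\alpha\,\esp_{s/n}D_n,\quad 0<s<n.
\]
Suppose that $h_n(s)\le C(s\wedge1)$, and that $h_n(s)\to h(s)$ for each $s>0$.
Then
\[
\lim_{n\to\infty}(1-\esp D_n)^{m_n}
=\exp\pp{-c_\beta\int_0^\infty h(s)s^{-\beta-1}\,ds}.
\]
\end{Lem}

\begin{proof}
We have $\esp(D_n\mid q)=C_\calX a_n^{-\alpha}q^{-\gamma}h_n(nq)$, so
\eqref{eq:a} gives
\[
m_n\esp D_n=\frac{c_\beta}{n^\beta L(n)}\,\esp\pp{q^{-\gamma}h_n(nq)}.
\]
Fix $0<\delta<\beta\wedge(1-\beta)$. By Potter's bound
\citep[Theorem 1.5.6]{bingham87}, there is $A>1$ such that
$L(y)/L(x)\le2\max\{(y/x)^\delta,(y/x)^{-\delta}\}$ for all $x,y\ge A$. On
$\{q>1/A\}$ the variable $q^{-\gamma}h_n(nq)$ is at most $CA^\gamma$, and
$n^\beta L(n)\to\infty$. On the complement we use \eqref{eq:q} and substitute
$s=nq$. This gives
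\[
m_n\esp D_n=c_\beta\int_0^{n/A}h_n(s)\frac{L(n/s)}{L(n)}s^{-\beta-1}\,ds+o(1).
\]
The integrand tends to $h(s)s^{-\beta-1}$. For $n\ge A$ it is bounded by
$C(s\wedge1)(s^\delta\vee s^{-\delta})s^{-\beta-1}$, which is integrable on
$(0,\infty)$. Thus $m_n\esp D_n\to c_\beta\int_0^\infty h(s)s^{-\beta-1}ds<\infty$.
The lemma follows, since $m_n\to\infty$ by \eqref{eq:standing}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:CLT}
Let $\psi(u):=\esp(1-\cos u\calX)$. Then
\begin{equation}\label{eq:psi}
\psi(u)\sim\frac{C_\calX}{\mathsf C_\alpha}|u|^\alpha\quad\text{as }u\to0,
\end{equation}
by Taylor's formula in case (i), and by \citep[Theorem 8.1.10]{bingham87} in
case (ii). As $\psi$ is bounded, $\psi(u)\le C|u|^\alpha$ for all $u\in\R$.

Fix $\theta_1,\dots,\theta_d\in\R$ and $t_1,\dots,t_d\in[0,1]$, and put
\[
\Theta_n:=\sum_{k=1}^d\theta_k\ind{\tau_{\floor{nt_k}}\text{ odd}},\qquad
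\Theta(s):=\sum_{k=1}^d\theta_k\ind{N(t_ks)\text{ odd}},\qquad
D_n:=1-\cos\pp{\frac{\calX\Theta_n}{a_nq^{1/\alpha'}}}.
\]
By \eqref{eq:S}, the symmetry of $\calX$ and the independence of the copies,
\[
\esp\exp\pp{i\sum_{k=1}^d\theta_k\frac{\widehat S_n(t_k)}{a_n}}=(1-\esp D_n)^{m_n}.
\]
We apply Lemma~\ref{lem:scaling}. Here, with $b=b_n(s)$,
\[
h_n(s)=C_\calX^{-1}\,\esp_{s/n}\big(b^\alpha\psi(\Theta_n/b)\big).
\]
The variables $\Theta_n$ take values in one finite set, and $\Theta_n=0$ when
$\tau_n=0$. So \eqref{eq:basic} gives
$h_n(s)\le C\esp_{s/n}|\Theta_n|^\alpha\le C(s\wedge1)$.

Under $\proba_{s/n}$, the vector $(\tau_{\floor{nt_k}})_{k\le d}$ converges in
distribution to $(N(t_ks))_{k\le d}$, by the Poisson limit of its independent
binomial increments. Hence $\proba_{s/n}(\Theta_n=v)\to\proba(\Theta(s)=v)$ for
each of the finitely many values $v$. Since $b\to\infty$, \eqref{eq:psi} yields
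$h_n(s)\to\esp|\Theta(s)|^\alpha/\mathsf C_\alpha$. The limit given by
Lemma~\ref{lem:scaling} is therefore \eqref{eq:zeta}.\qed

\section{Limit theorems for point processes}\label{sec:PP}
The assumptions of Theorem~\ref{thm:2} are in force in this section. From
\eqref{eq:tail} and symmetry,
\begin{equation}\label{eq:RV}
\proba(|\calX|>x)\le Cx^{-\alpha}\ \text{ for all }x>0,
\qquad
b^\alpha\,\proba(\calX/b\in\cdot\,)\to C_\calX\nu_\alpha\ \text{ as }b\to\infty,
\end{equation}
where the convergence is vague on $\overline\R\setminus\{0\}$.

\subsection{A preparation}
We first treat the entries of the array before they are summed. The statement is
the first half of \citep[Proposition 4.1]{shen21}.

\begin{Prop}\label{prop:entries}
In $\mathfrak M_p(E)$,
\[
\wt\xi_n:=\sum_{i=1}^{m_n}\sum_{j=1}^n\delta_{(W_{i,j},\,j/n)}\Rightarrow\xi.
\]
\end{Prop}

\begin{proof}
Let $f$ be a test function that vanishes for $|x|\le c$, where $c>0$. The rows
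are independent, so
\[
\esp e^{-\wt\xi_n(f)}=(1-\esp D_n)^{m_n}\quad\text{with}\quad
D_n:=1-\exp\pp{-\sum_{j=1}^n\eta_jf\pp{\frac{\calX}{a_nq^{1/\alpha'}},\frac jn}}.
\]
We apply Lemma~\ref{lem:scaling} again. Fix $s$ and write $b=b_n(s)$.
Integrating out the $\eta_j$ gives
\[
h_n(s)=C_\calX^{-1}b^\alpha\,\esp F_n(\calX/b),\qquad
F_n(x):=1-\prod_{j=1}^n\pp{1-\frac sn\pp{1-e^{-f(x,j/n)}}}.
\]
Since $0\le F_n(x)\le(s\wedge1)\ind{|x|>c}$, the bound in \eqref{eq:RV} shows
that $h_n(s)\le C(s\wedge1)$.

Next, $F_n\to F:=1-e^{-sg_f}$ uniformly. Indeed,
$|\prod_j(1-z_j)-\exp(-\sum_jz_j)|\le\sum_jz_j^2$ for $z_j\in[0,1]$, and the
Riemann sums for $g_f(x)$ converge uniformly in $x$. Both $F_n$ and $F$ vanish
on $[-c,c]$, and $F$ is continuous on $\overline\R$. So the two parts of
\eqref{eq:RV} give
\[
h_n(s)=C_\calX^{-1}b^\alpha\,\esp F(\calX/b)+O(\|F_n-F\|_\infty)
\longrightarrow\int\pp{1-e^{-sg_f}}d\nu_\alpha.
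\]
The limit given by Lemma~\ref{lem:scaling} is therefore \eqref{eq:Laplace}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
For $\epsilon>0$, let
\[
R_j^\epsilon:=\sum_{i=1}^{m_n}W_{i,j}\ind{|W_{i,j}|<\epsilon}
\]
be the sum of the small entries in column $j$. The upper bound on $m_n$ is used
only in the following lemma.

\begin{Lem}\label{lem:small}
There is a constant $K\ge1$ such that, for every $\epsilon>0$,
\[
\lim_{n\to\infty}\proba\pp{\max_{j\le n}|R_j^\epsilon|>K\epsilon}=0.
\]
\end{Lem}

\begin{proof}
We first choose $r\in(0,2)$ with $r\le\alpha$, and $\delta\in(0,1)$, such that
\[
m_na_n^{-r}=Cm_n^{1-r/\alpha}\pp{n^\beta L(n)}^{-r/\alpha}=O(n^{-\delta}).
\]
If $\alpha<2$, take $r=\alpha$. If $\alpha\ge2$, the expression is at most
$n^{(\kappa(\alpha-r)-\beta r)/\alpha+o(1)}$. The exponent is negative at $r=2$,
so any $r<2$ close enough to $2$ will do. Set $K:=2/\delta$.

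The moment $\esp q^{1-\gamma}$ is finite, because
$x^{1-\gamma}p(x)=x^{-\beta}L(1/x)$ is integrable near zero. Conditioning on
$q_1$ and using \eqref{eq:RV}, we get
\[
\proba(|W_{1,1}|>x)\le\min\big\{1,\;C(a_nx)^{-\alpha}\,\esp q^{1-\gamma}\big\}
\le C(a_nx)^{-r},\quad x>0.
\]
Thus the symmetric variable $V:=W_{1,1}\ind{|W_{1,1}|<\epsilon}$ satisfies
\[
m_n\esp V^2\le m_n\int_0^\epsilon2x\,\proba(|W_{1,1}|>x)\,dx\le C_\epsilon n^{-\delta},
\]
with $C_\epsilon$ independent of $n$. As $|V|\le\epsilon$, comparing power
series gives $\cosh(tV)\le1+(V/\epsilon)^2e^{t\epsilon}$ for $t\ge0$. Take
$t:=\epsilon^{-1}\delta\log n$, so that $e^{t\epsilon}=n^\delta$. Each
$R_j^\epsilon$ is a sum of $m_n$ independent copies of $V$, and so
\[
\esp e^{\pm tR_j^\epsilon}=\big(\esp\cosh(tV)\big)^{m_n}
\le\exp\pp{\epsilon^{-2}n^\delta m_n\esp V^2}\le e^{C_\epsilon/\epsilon^2}.
\]
Since $e^{tK\epsilon}=n^2$, Markov's inequality and a union bound show that the
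probability in the statement is at most $2e^{C_\epsilon/\epsilon^2}/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $f$ be a test function that vanishes for $|x|\le2c$, where $c>0$. By
Proposition~\ref{prop:entries}, it suffices to show that
$\xi_n(f)-\wt\xi_n(f)\to0$ in probability. Fix $\epsilon\in(0,c/K)$, and let
$B_\epsilon:=\{x\in\overline\R:|x|\ge\epsilon\}$.

We first rule out two large entries in one column. The set
\[
\mathcal F:=\big\{\mu\in\mathfrak M_p(E):
\mu(B_\epsilon\times\{u\})\ge2\text{ for some }u\in[0,1]\big\}
\]
is closed. To see this, let $\mu_k\to\mu$ with
$\mu_k(B_\epsilon\times\{u_k\})\ge2$, and pass to a subsequence along which
$u_k\to u$. For each closed neighborhood $I$ of $u$ in $[0,1]$, the set
$B_\epsilon\times I$ is compact, so
$\mu(B_\epsilon\times I)\ge\limsup_k\mu_k(B_\epsilon\times I)\ge2$. Shrinking $I$
to $\{u\}$ gives $\mu\in\mathcal F$. The times $U_{\ell,j}$ are almost surely
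distinct, so $\proba(\xi\in\mathcal F)=0$. By Proposition~\ref{prop:entries} and
the portmanteau theorem, $\proba(\wt\xi_n\in\mathcal F)\to0$. Together with
Lemma~\ref{lem:small}, this shows that the event
\[
G_n:=\Big\{\text{no column has two entries in }B_\epsilon,\ \text{and }
\max_{j\le n}|R_j^\epsilon|\le K\epsilon\Big\}
\]
has probability tending to one.

On $G_n$, let $Z_j$ be the entry of column $j$ that lies in $B_\epsilon$, with
$Z_j:=0$ if there is none. Since $f$ vanishes at all other entries,
\[
\wt\xi_n(f)=\sum_{j=1}^nf(Z_j,j/n)\qquad\text{and}\qquad
\xi_n(f)=\sum_{j=1}^nf(Z_j+R_j^\epsilon,j/n).
\]
If $|Z_j|<c$, the $j$th terms of both sums are zero, because $K\epsilon<c$.
Otherwise they differ by at most $\omega_f(K\epsilon)$, where $\omega_f$ is the
modulus of continuity of $f$ on $\R\times[0,1]$. Therefore
\[
|\xi_n(f)-\wt\xi_n(f)|\le\omega_f(K\epsilon)\,T_n\quad\text{on }G_n,
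\qquad\text{where }T_n:=\wt\xi_n(B_c\times[0,1]).
\]
The variables $T_n$ do not depend on $\epsilon$. They are tight by
Proposition~\ref{prop:entries}, since $T_n\le\wt\xi_n(f_1)$ for any test
function $f_1$ equal to one on $B_c\times[0,1]$. So for every $\lambda>0$,
\[
\limsup_{n\to\infty}\proba\pp{|\xi_n(f)-\wt\xi_n(f)|>\lambda}
\le\limsup_{n\to\infty}\proba\big(\omega_f(K\epsilon)T_n>\lambda\big),
\]
and the right-hand side tends to zero as $\epsilon\downarrow0$.
\end{proof}

\end{document}
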